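# A short proof of the Golénia–Truc theorem on Klaus-sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golénia and Truc showed that the Laplacian of a Klaus-sparse graph is essentially self-adjoint, and that its essential spectrum is the closure of the union of the spectra of its localisations at infinity. We give a short proof in which the hard inclusion follows from the pigeonhole principle and Pythagoras' theorem. We also make explicit a convention on embeddings that the original proof uses tacitly, and show that the spectral formula is false without it.

## 1. Introduction

**Known results.** Klaus [K] computed the essential spectrum of a one-dimensional Schrödinger operator whose potential consists of increasingly distant bumps. See [GI, LaS] for generalisations. On graphs of bounded degree, the spectra of the limits at infinity lie in the essential spectrum [BDE]. They exhaust it under uniform subexponential growth [E, BE]. The same holds for band-dominated operators on spaces of bounded geometry with property A [SW].

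The theorem of Golénia and Truc [GT, Theorem 1.1] is not contained in these results. It allows unbounded Laplacians, and assumes neither a growth bound nor property A. Theirs is the only proof I know of. (All references to [GT] are to the arXiv version.) For the hard inclusion it uses:

- a slowly varying cut-off function;
- compactness of its commutator with the Laplacian, obtained from a form estimate and min–max theory;
- a case distinction on where a Weyl sequence concentrates;
- in each case, a superposition of pieces with phases chosen by a lemma of Amar.

**What is new.** The proof below uses none of these four ingredients. Around each pattern we erase the test function on the shell where it is smallest. The remaining pieces do not interact, and each of them can be copied into a localisation at infinity. The only outside facts needed are the spectral theorem, Weyl's criterion, and the stability of essential self-adjointness under bounded symmetric perturbations [RS].

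The proof also closes two gaps in [GT]. Essential self-adjointness of the localisations at infinity is used there but not proved. Also, the pieces superposed there may overlap, so the norm identities applied to their sum need not hold. We never superpose pieces.

**Credit.** Erasing a separating set of least mass is a known device for bounded band operators. See Lindner–Seidel [LiS, Proposition 6] and the metric sparsification arguments of [CTWY] and [SW, Proposition 7.6]. The observation here is that the operator need only be bounded on the erased set, and that the remaining pieces need not have bounded diameter. Step 1 below adapts the perturbation argument of [GT, §3.1]. Step 2 is the standard argument, as in [GT].

## 2. The theorem

A graph $G=(V,E,m)$ has symmetric edge weights $E\ge0$ and vertex weights $m>0$. It is countable, connected, locally finite and without loops. Balls are closed and refer to the combinatorial distance. For $Y\subset V$, let $C_c(Y)\subset\ell^2(V,m)$ be the space of functions with finite support in $Y$. Put

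$$\Delta_Gf(x)=\frac1{m(x)}\sum_yE(x,y)\bigl(f(x)-f(y)\bigr),\qquad \deg_G(x)=\frac1{m(x)}\sum_yE(x,y).$$

We also write $\Delta_G$ for the Friedrichs extension from $C_c(V)$. For $f\in C_c(V)$,

$$0\le\langle f,\Delta_Gf\rangle=\tfrac12\sum_{x,y}E(x,y)|f(x)-f(y)|^2\le2(\sup\deg_G)\,\|f\|^2.\tag{1}$$

An *embedding* of $X\subset V$ in a graph $G'$ is an injection $\iota$ that preserves $m$ and $E$. It is *exact on* $Y\subset X$ if, for each $y\in Y$, the neighbours of $y$ lie in $X$ and $\iota$ maps them onto the neighbours of $\iota(y)$.

In that case each $f\in C_c(Y)$ has a *copy* $f'$, namely $f\circ\iota^{-1}$ extended by zero, and $\Delta_{G'}f'$ is the copy of $\Delta_Gf$. Hence

$$\|f'\|=\|f\|,\qquad\|(\Delta_{G'}-\lambda)f'\|=\|(\Delta_G-\lambda)f\|.\tag{2}$$

A Klaus-sparse graph $G$ comes with the following data:

- rooted graphs $G_k$, the *localisations at infinity*, indexed by a nonempty, at most countable set $J$;
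- a rooted graph $M$, the *medium*, with $D:=\sup\deg_M<\infty$;
- for each $a=(i,k)\in\mathbb N\times J$, a vertex $x_a\in V$ and radii $0<r_a<R_a$.

Write $B_a(t)$ for the ball of radius $t$ about $x_a$ in $G$. Write $B^k(t)$ and $B^M(t)$ for the balls about the roots of $G_k$ and $M$. Set

$$U=V\setminus\bigcup_aB_a(r_a).$$

**Definition** ([GT, Definition 2.1]). The graph $G$ is *Klaus-sparse* if the following hold.

- **(a)** $r_a\to\infty$ and $R_a-r_a\to\infty$ as $a$ leaves every finite set.
- **(b)** For $a=(i,k)$, the ball $B_a(R_a)$ embeds in $G_k$, with $x_a$ sent to the root [exactly on $B_a(R_a-1)$].
- **(c)** Each connected component $Q$ of $V\setminus\bigcup_aB_a(r_a-1)$ embeds in $M$ [exactly on $Q\cap U$].
- **(d)** The balls $B_a(R_a)$ are pairwise disjoint.
- **(e)** Each ball $B^M(t)$ embeds in $G$, with image in some $B_a(R_a-1)\setminus B_a(r_a+1)$ [exactly on $B^M(t-1)$].

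Golénia and Truc also require a converse embedding in (b) and a nesting of the components in (c). We need neither.

The bracketed clauses are not printed in their definition, but their proof uses them when it moves the Laplacian through these embeddings. This happens for (b) and (e) in their Lemma 3.3, and for (c) and (b) in cases i) and ii) of their main proof. Section 4 shows that the spectral formula is false if any one of the three clauses is dropped.

**Theorem** (Golénia–Truc). *Let $G$ be Klaus-sparse. Then $\Delta_G$ is essentially self-adjoint on $C_c(V)$, and*

$$\sigma_{\rm ess}(\Delta_G)=\Sigma:=\overline{\bigcup_{k\in J}\sigma(\Delta_{G_k})}.$$

## 3. Proof

We use two standard facts. Let $H$ be self-adjoint with core $C_c(V)$, and let $\lambda\in\mathbb R$. Put

$$\nu(Y)=\inf\{\|(H-\lambda)f\|:f\in C_c(Y),\ \|f\|=1\}.$$

- **(S)** $\nu(V)=\operatorname{dist}(\lambda,\sigma(H))$.
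- **(W)** $\lambda\in\sigma_{\rm ess}(H)$ if and only if $\nu(V\setminus K)=0$ for every finite set $K$.

Fact (S) follows from the spectral theorem. Fact (W) restates Weyl's criterion: $\lambda\in\sigma_{\rm ess}(H)$ if and only if $(H-\lambda)f_n\to0$ for some weakly null sequence of unit vectors $f_n$ in the core. Indeed, for such a sequence, $1_Kf_n\to0$ in the finite-dimensional space $C_c(K)$. So $(H-\lambda)1_Kf_n\to0$ as well, and we may subtract $1_Kf_n$ from $f_n$. Conversely, if all the infima vanish, we may choose the $f_n$ with disjoint supports.

We also record two consequences of the definition.

- **(i)** A vertex of $U$ lies in the same component $Q$ as all its neighbours. Hence $\deg_G\le D$ on $U$, by (c).
- **(ii)** By induction on the distance from the root, the embedding in (b) maps $B_a(t)$ onto $B^k(t)$ for all $t\le R_a$. Its inverse is exact on $B^k(R_a-1)$.

### Step 1. The Laplacians of $G$ and of every $G_k$ are essentially self-adjoint

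Call an edge *heavy* if one of its ends has degree greater than $D$, and *light* otherwise. On finitely supported functions, the Laplacian is the sum of the Laplacians of the heavy edges and of the light edges. The light part has norm at most $2D$, by (1).

It therefore suffices to show that the heavy edges form finite connected components. The heavy part is then a direct sum of finite-dimensional symmetric operators, and so is essentially self-adjoint.

In $G$, each heavy edge meets some $B_a(r_a)$, by (i). So by (a), all but finitely many heavy edges lie inside one of the disjoint finite sets $B_a(R_a)$. The components are therefore finite.

In $G_k$, take $a=(i,k)$ with $R_a\ge r_a+3$. By (d), (i) and (ii), the degree is at most $D$ on $B^k(r_a+2)\setminus B^k(r_a)$. So no heavy edge leaves the finite set $B^k(r_a+1)$. These sets exhaust $G_k$ as $i\to\infty$.

### Step 2. The inclusion $\Sigma\subset\sigma_{\rm ess}(\Delta_G)$

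Let $\lambda\in\sigma(\Delta_{G_k})$ and $\varepsilon>0$. By (S), there is a finitely supported unit vector $f$ with $\|(\Delta_{G_k}-\lambda)f\|<\varepsilon$. By (a) and (ii), $f$ has a copy in $B_a(R_a)$ for every $a=(i,k)$ with $i$ large. These balls are disjoint, so some copy avoids any given finite set. By (2) and (W), $\lambda$ belongs to $\sigma_{\rm ess}(\Delta_G)$, which is closed.

### Step 3. Bounds on a single piece

Fix a real $\lambda\notin\Sigma$, and put

$$T=\Delta_G-\lambda,\qquad\delta=\operatorname{dist}(\lambda,\Sigma)>0,\qquad L=2D+|\lambda|.$$

Copying into $G_k$ by (b) and applying (S) gives

$$\delta\|g\|\le\|Tg\|\qquad\text{for }g\in C_c(B_a(R_a-1)).\tag{3}$$

We also have

$$\delta\|g\|\le\|Tg\|\le L\|g\|\qquad\text{for }g\in C_c(U).\tag{4}$$

To see this, note that for each component $Q$, both $g1_Q$ and $T(g1_Q)$ are supported in $Q$, by (i). By Pythagoras we may thus assume $g\in C_c(Q\cap U)$. Copy $g$ into $M$ by (c); then (1) gives the upper bound. Copy the result into some $B_a(R_a-1)$ by (e); then (3) gives the lower bound.

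### Step 4. The inclusion $\sigma_{\rm ess}(\Delta_G)\subset\Sigma$

Keep the notation of Step 3 and fix an integer $N\ge1$. Let $K$ be the union of the balls $B_a(R_a)$ with $R_a-r_a<2N$. It is finite by (a). From now on $a$ runs over the remaining indices. Let $f\in C_c(V\setminus K)$ be a unit vector.

*Pigeonhole.* For each $a$, the $N$ shells

$$B_a(t+2)\setminus B_a(t),\qquad t=r_a,\ r_a+2,\ \dots,\ r_a+2N-2,$$

are disjoint subsets of $B_a(R_a)\cap U$. Choose one, with $t=t_a$, on which $f$ has the least norm. Let $w\in C_c(U)$ be the restriction of $f$ to the union of the chosen shells. By (d),

$$\|w\|^2\le\frac1N\sum_a\|f1_{B_a(R_a)}\|^2\le\frac1N.$$

*Pythagoras.* Write $f-w$ as the finite sum

$$f-w=h+\sum_ag_a,\qquad g_a=f1_{B_a(t_a)}.$$

Here $h$ vanishes on $K$ and on every $B_a(t_a+2)$, so $h\in C_c(U)$. The functions $g_a$ and $Tg_a$ are supported in $B_a(t_a+1)$. These balls are disjoint, and both $h$ and $Th$ vanish on them. Hence, by (3) and (4),

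$$\|T(f-w)\|^2=\|Th\|^2+\sum_a\|Tg_a\|^2\ge\delta^2\Bigl(\|h\|^2+\sum_a\|g_a\|^2\Bigr)=\delta^2\|f-w\|^2.$$

Applying the upper bound in (4) to $w$, we obtain

$$\|Tf\|\ \ge\ \delta\|f-w\|-L\|w\|\ \ge\ \delta-\frac{\delta+L}{\sqrt N}.$$

For large $N$ the right-hand side is positive, so $\lambda\notin\sigma_{\rm ess}(\Delta_G)$ by (W). This proves the theorem. ∎

## 4. The exactness clauses cannot be dropped

This section is not part of the proof. It justifies our reading of the definition. Essential self-adjointness of $\Delta_G$ was proved above without the bracketed clauses, but the spectral formula needs all three.

**Proposition.** *For each bracketed clause there is a simple graph of bounded degree that satisfies the other two clauses and all the printed conditions of [GT, Definition 2.1], and for which $1\in\sigma_{\rm ess}(\Delta_G)\setminus\Sigma$.*

*Proof.* Let $P$ be the comb: the path $\mathbb Z$ with a pendant vertex $n'$ (a *tooth*) attached to each $n$, and all weights equal to $1$. On $\ell^2(\mathbb Z)\oplus\ell^2(\mathbb Z)$,

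$$\Delta_P-1=\begin{pmatrix}\Delta_{\mathbb Z}&-I\\-I&0\end{pmatrix}\quad\text{has the bounded inverse}\quad\begin{pmatrix}0&-I\\-I&-\Delta_{\mathbb Z}\end{pmatrix}.$$

We take $P$, rooted at $0$, as the only localisation at infinity. Then $1\notin\Sigma$.

To make a *notch* at $p$, delete the teeth $p'$ and $(p+1)'$. The function equal to $1$ at $p$ and $p+1$, to $-1$ at $(p-1)'$ and $(p+2)'$, and to $0$ elsewhere is then an eigenfunction with eigenvalue $1$. So a comb with infinitely many well-separated notches has $1$ in its essential spectrum.

Index the centres by $j\in\mathbb Z$ instead of $\mathbb N$. Put $r_j=|j|+2$ and $R_j=2r_j$, and choose $x_j\in\mathbb Z$ with $x_{j+1}-x_j=10(r_j+r_{j+1})$. Removing the balls $B_j(r_j-1)$ from $P$ leaves isolated teeth and finite comb segments, each with an even number of path vertices. Root each segment at the left of its two middle vertices. Ordered by size, the components are nested as [GT] requires. Now consider three cases.

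1. Let $G$ have a notch in the middle of every segment, and let $M=P$. Only the clause in (c) fails.
2. Take the same $G$, and let $M$ be the comb with a single notch, at its root. Only the clause in (e) fails.
3. Let $G$ have notches at the centres $x_j$ with $j$ odd, and let $M=P$. Only the clause in (b) fails.

In each case the non-exact embedding exists because a notched comb is an induced subgraph of $P$. The balls $B_j(R_j)$ with $j$ even contain no notch. They supply the embeddings in (e), as well as the converse embeddings that [GT] requires in (b). ∎

**Remark.** The star-like and $\mathbb Z^2$-like examples of [GT], with media $\mathbb Z$ and $\mathbb Z^2$, satisfy the exactness clauses. The clauses impose no growth restriction; for instance, $M$ may be a regular tree.

The family sketched in [GT, §3.4.2] does not satisfy them, and neither proof applies to it. There $M=\mathbb Z$, and the localisation at infinity is $\mathbb Z$ with a fast-growing graph $\Gamma$ glued at $0$. Thus $\Gamma$ has to be truncated in each pattern.

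The formula actually fails for some members of that family. Let $\Gamma$ be the binary tree with a tooth at every vertex and all edge weights $5$, glued to $\mathbb Z$ at its root. On the glued graph, $(\Delta-5)u=\varphi$ has a unique $\ell^2$ solution for every $\varphi\in\ell^2$:

- the equations at the teeth determine $u$ on the tree;
- the equations on $\mathbb Z\setminus\{0\}$ then determine $u$ there, since $5>\|\Delta_{\mathbb Z}\|$;
- the equations on the tree then determine $u$ on the teeth.

So $5\notin\Sigma$. But when $\Gamma$ is truncated to a ball about its root, any two sibling tree vertices on the last level become leaves. The difference of their indicator functions is an eigenfunction with eigenvalue $5$. This occurs in infinitely many patterns, so $5\in\sigma_{\rm ess}(\Delta_G)$.
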